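\documentclass[aps,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vev}[1]{\left\langle{#1}\right\rangle}

\begin{document}

\title{The ghost-gluon vertex in the Gribov-Zwanziger framework beyond one loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ghost-gluon vertex of the Refined Gribov-Zwanziger theory has so far been known at one loop. In this work, we derive its infrared expansion to all loop orders and for general kinematics in the Landau gauge. In four dimensions, the term of order $2n$ in the momenta contains at most $n$ logarithms, and the highest one depends on the coupling and the masses only through $u=g^2NF(0)^2D(0)$, where $F$ is the full ghost dressing function and $D$ the full gluon propagator. We calculate the whole nonanalytic part at second order and the double logarithm at fourth order. For a soft gluon, the leading logarithms are $1-\xi/8+\xi^2/64$, with $\xi=up^2\ln(p^2/\mu^2)/16\pi^2$. In three dimensions we obtain the linear term and the first logarithm. None of these results is modified by higher loops.
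\end{abstract}

\maketitle

\section{Introduction}

The Faddeev-Popov construction \cite{FP} presupposes that each gauge orbit meets the gauge condition once. Gribov showed that this fails in nonabelian theories, and proposed to keep only the configurations whose Faddeev-Popov operator is positive \cite{Gribov}. Zwanziger turned this restriction into a local action \cite{Zwanziger}. Including the condensates of dimension two gives the Refined Gribov-Zwanziger (RGZ) theory, which is renormalizable \cite{RGZ} and whose tree-level gluon propagator fits lattice data \cite{OS}.

The ghost-gluon vertex of this theory was calculated by Mintz, Palhares, Sorella and Pereira, at one loop and zero gluon momentum \cite{Survey,MPSP}. Barrios {\it et al.} extended the one-loop calculation to general kinematics \cite{General}, and an infrared-safe one-loop renormalization scheme has recently been constructed \cite{IRS}. These works leave open what higher loops do to the vertex in the infrared.

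More is known in the Curci-Ferrari (CF) model, to which the RGZ theory reduces when the Gribov parameter vanishes. There the vertex is available at one loop for all momenta \cite{PTW} and at two loops for a soft gluon \cite{CF2}. The work closest to ours is that of Barrios, Pel\'aez and Reinosa \cite{BPR}. Using the large-mass expansion, they found the first infrared logarithm of the CF propagators and vertices to all orders, the ghost-gluon vertex included. The corresponding logarithm of the ghost propagator had been obtained from its Schwinger-Dyson equation \cite{Boucaud}.

In this work, we determine the structure of the entire infrared expansion of the RGZ vertex, to all loop orders. We then go one order past Ref.~\cite{BPR} and calculate the exact coefficients of the double logarithm in $d=4$ and of the first logarithm in $d=3$. Both start at two loops, and we obtain them for general kinematics, where to our knowledge no two-loop result exists in either theory. The use of the large-mass expansion is taken from Ref.~\cite{BPR}. The infrared action to which it leads was studied by Weber near two dimensions \cite{Weber}, and the counting of logarithms is borrowed from chiral perturbation theory \cite{Weinberg,BC}.

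In Section \ref{sec:RGZ} we recall the RGZ action. The all-order expansion is derived in Section \ref{sec:all}, and its coefficients are calculated in Sections \ref{sec:one} and \ref{sec:two}. We present the results in Section \ref{sec:results} and close with some remarks in Section \ref{sec:remarks}.

\section{The RGZ framework}\label{sec:RGZ}

We consider the $SU(N)$ theory in euclidean space and write $A_\mu=A^a_\mu T^a$, with $(T^a)_{bc}=-if^{abc}$. The Faddeev-Popov operator is ${\cal M}=-\partial_\mu(\partial_\mu-igA_\mu)$, and the Landau gauge action is
\begin{align}
S=\int d^dx\,\Big[&\tfrac14F^a_{\mu\nu}F^a_{\mu\nu}+ib^a\partial_\mu A^a_\mu+\bar c\,{\cal M}c+\tfrac12m^2A_\mu^aA_\mu^a\nonumber\\
&+\bar\varphi_\mu({\cal M}+M^2)\varphi_\mu-\bar\omega_\mu({\cal M}+M^2)\omega_\mu+g\gamma^2f^{abc}A^a_\mu(\bar\varphi^{bc}_\mu-\varphi^{bc}_\mu)\Big].
\end{align}
We integrate out the auxiliary fields. Their determinants cancel, and the second line becomes
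\begin{equation}\label{eq:H}
S_H=g^2\gamma^4\int d^dx\,\tr\left[A_\mu({\cal M}+M^2)^{-1}A_\mu\right].
\end{equation}
This term generates purely gluonic vertices, which are chains of lines of mass $M$. With $\Lambda^4=2g^2N\gamma^4$ and $\PP_{\mu\nu}(\ell)=\delta_{\mu\nu}-\ell_\mu\ell_\nu/\ell^2$, the tree-level gluon propagator is $\PP_{\mu\nu}D_0$, where
\begin{equation}
D_0(\ell^2)=\frac{\ell^2+M^2}{(\ell^2+m^2)(\ell^2+M^2)+\Lambda^4}\equiv\frac{\ell^2+M^2}{(\ell^2+a_+^2)(\ell^2+a_-^2)}.
\end{equation}
We assume $M^2>0$ and ${\rm Re}\,a_\pm^2>0$. This holds for the lattice fit used in Ref.~\cite{Survey}, where $a_\pm^2\simeq(0.35\pm0.52\,i)$ GeV$^2$.

A ghost line of momentum $r$ contributes $1/r^2$, a closed ghost loop a factor $-1$, and a ghost-gluon vertex $gT^ar_\mu$. Since gluons are transverse, $r$ may be either of the two ghost momenta at the vertex. The color factors we shall need are
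\begin{equation}\label{eq:color}
T^bT^b=N,\qquad T^bT^aT^b=\frac N2T^a,\qquad T^bT^cT^aT^bT^c=0,\qquad T^bT^c\tr(T^bT^aT^c)=\frac{N^2}{4}T^a.
\end{equation}

We use dimensional regularization, with $d=4-2\epsilon$ or $d=3-2\epsilon$, and any scheme with $Z_gZ_A^{1/2}Z_c=1$. The full gluon and ghost propagators are $\PP_{\mu\nu}D(\ell^2)$ and $F(\ell^2)/\ell^2$. The combinations
\begin{equation}\label{eq:u}
u=g^2NF(0)^2D(0),\qquad \bar u=\frac{u}{16\pi^2}
\end{equation}
then have the same value in bare and renormalized form, so they do not depend on the renormalization scale. By ``to all orders'' we mean for every coefficient of the expansion in $g^2$ at fixed $m^2$, $M^2$ and $\Lambda^4$.

\section{The vertex function to all orders}\label{sec:all}

Let $q$ and $p$ be the incoming and outgoing ghost momenta. The gluon has momentum $k=p-q$ and polarization $e$, with $e\cdot k=0$. Amputating the full propagators from the connected function $\vev{A\,\bar c\,c}$ gives
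\begin{equation}
gT^a\,(e\cdot p)\,\Gamma(p,q).
\end{equation}
This is the sum of the one-particle irreducible (1PI) diagrams in the formulation (\ref{eq:H}), and it includes the mixed kernels of the local formulation. Because ${\cal M}$ is symmetric for transverse fields, $\Gamma(p,q)=\Gamma(q,p)$. The soft-gluon function of Ref.~\cite{Survey} is $\Gamma(p,p)$. We wish to expand $\Gamma(\lambda p,\lambda q)$ as $\lambda\to0$, with $p,q\neq0$.

Our tool is the theorem on asymptotic expansions of euclidean Feynman integrals \cite{Smirnov}. When some masses and external momenta of a dimensionally regularized diagram $G$ become large,
\begin{equation}\label{eq:Smirnov}
G\sim\sum_H\,(G/H)\circ{\cal T}H .
\end{equation}
The sum runs over the subdiagrams $H$ that contain all heavy lines and all vertices where large momenta enter, and whose components are 1PI in the light lines once those vertices are joined. The operator ${\cal T}$ Taylor expands the integrand of $H$ in its small external momenta, including the loop momenta of $G/H$. The expansion holds to any power and for each Laurent coefficient in $\epsilon$.

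The theorem is stated for real masses, but it extends to ours. The remainder after $K$ orders is analytic in the half-planes ${\rm Re}\,a_\pm^2>0$. It is $O(\lambda^K)$ for real masses. For complex ones it is $O(\lambda^{-K_0})$ with $K_0$ independent of $K$, because $|\ell^2+a^2|\geq\ell^2+{\rm Re}\,a^2$. The two-constants theorem, applied to each mass, then bounds it by $O(\lambda^{\nu K-K_0})$ with a fixed $\nu>0$. Since $K$ is arbitrary, Eq.~(\ref{eq:Smirnov}) remains valid.

To apply it, we split the gluon propagator into a light and a heavy line,
\begin{equation}
\PP_{\mu\nu}D_0(\ell^2)=\PP_{\mu\nu}D_0(0)+(\ell^2\delta_{\mu\nu}-\ell_\mu\ell_\nu)\,\frac{D_0(\ell^2)-D_0(0)}{\ell^2}.
\end{equation}
Both are transverse, and the second has only massive denominators. A heavy gluon line that lies in no loop of $H$ is simply Taylor expanded, and we recombine it with the light one. After summing over $G$, Eq.~(\ref{eq:Smirnov}) becomes a sum of massless 1PI diagrams, which we call {\it soft}. Their lines are ghost propagators and $\PP_{\mu\nu}$ times the Taylor series of $D_0$. Their vertices are the Taylor series of the tree-level vertices and of the 1PI loop diagrams.

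Consider a vertex $v$ of a soft diagram with $n_v$ gluon legs, $n'_v$ ghost and antighost legs, and $\delta_v$ powers of momentum. We give it the weight
\begin{equation}
w_v=\delta_v+n_v-2,
\end{equation}
which is even by $O(d)$ invariance. In a 1PI loop diagram, each external ghost or antighost meets two internal lines. By transversality its own momentum factors out of the integrand, as in Taylor's argument \cite{Taylor}. Hence $\delta_v\geq n'_v$ for every vertex except the tree-level ghost-gluon one.

One-point functions vanish by color symmetry, so $w_v\geq0$. Moreover, $w_v=0$ only for a gluon mass term, a ghost kinetic term, and the tree-level ghost-gluon vertex. We sum the first two into the lines, which become $D_*\PP_{\mu\nu}$ and $F_*/\ell^2$ with constant $D_*$ and $F_*$. All other quadratic terms count as vertices of positive weight.

A soft diagram with $L$ loops, $V$ vertices, $I_c$ ghost lines, $I_A$ gluon lines and $E_A$ external gluons is homogeneous in the momenta. Using $\sum_vn_v=2I_A+E_A$ and $L=I_c+I_A-V+1$, its degree is
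\begin{equation}\label{eq:degree}
dL-2I_c+\sum_v\delta_v=(d-2)L+2-E_A+\sum_vw_v .
\end{equation}
For the two-point functions, this shows that every correction to the resummed lines vanishes at zero momentum. Therefore $D_*=D(0)$ and $F_*=F(0)$. For the vertex it gives
\begin{equation}\label{eq:expansion}
\Gamma(\lambda p,\lambda q)\sim\sum_{L,j\geq0}\lambda^{(d-2)L+2j}\,C_{L,j}(p,q),\qquad C_{0,0}=1,
\end{equation}
where $C_{L,j}$ collects the soft diagrams with $L$ loops and total weight $2j$. The $C_{0,j}$ are polynomials. The diagrams of $C_{L,0}$ are those of the action
\begin{equation}\label{eq:soft}
S_0=\int d^dx\left[\frac{A^a_\mu A^a_\mu}{2D(0)}+ib^a\partial_\mu A^a_\mu+\frac{\partial_\mu\bar c\,\partial_\mu c}{F(0)}-ig\,\partial_\mu\bar c\,A_\mu c\right].
\end{equation}
They have $L$ gluon lines, $2L$ ghost lines and $2L+1$ vertices. Thus $C_{L,0}$ equals $u^L$ times a function of the momenta and of $N$ alone.

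The individual $C_{L,j}$ have poles in $\epsilon$. Since the renormalized vertex is finite, the poles cancel within each integer power of $\lambda$. For $d=4-2\epsilon$ and $t=\ln\lambda^2$, the coefficient of $\lambda^{2n}$ is $\Phi_n(t)=\sum_{L=0}^nC_{L,n-L}\exp(-\epsilon Lt)$, and it satisfies
\begin{equation}
\prod_{L=0}^{n}(\partial_t+\epsilon L)\,\Phi_n=0,\qquad
\prod_{L=0}^{n-1}(\partial_t+\epsilon L)\,\Phi_n=n!\,(-\epsilon)^n\,C_{n,0}\exp(-\epsilon nt).
\end{equation}
Each Laurent coefficient of $\Phi_n$ is a polynomial in $t$, so we may let $\epsilon\to0$ in both equations. The first shows that the limit has degree at most $n$, and the second gives its top coefficient:
\begin{equation}\label{eq:LL}
\Gamma(\lambda p,\lambda q)\sim\sum_{n\geq0}\lambda^{2n}\Big[\,t^n\lim_{\epsilon\to0}(-\epsilon)^nC_{n,0}+\text{lower powers of }t\,\Big].
\end{equation}
In other words, {\it the $n$-th leading logarithm is given to all orders by the $n$-loop diagrams of the action (\ref{eq:soft})}. For $d=3-2\epsilon$, the power $\lambda^n$ receives the terms with $L+2j=n$. The same argument gives at most $\lfloor n/2\rfloor$ logarithms, the highest being fixed by $C_{n,0}$.

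The counting also controls the limit $k\to0$ at any fixed $Q=(p+q)/2\neq0$. We treat $Q$ as large in Eq.~(\ref{eq:Smirnov}), so that both external ghosts enter a single vertex of the soft diagram. Let this vertex have $n_0$ gluon legs and $\delta_0$ powers of the small momenta. Each of its soft ghost legs again supplies one such power. By Eq.~(\ref{eq:degree}), the degree in $k$ is at least $(d-2)L+\delta_0+n_0-1$.

The terms with $L=0$ are polynomials in $k$. For $L\geq1$ the vertex has at least two soft legs, so $\delta_0+n_0\geq2$. Terms with $\delta_0+n_0=2$ are odd in $k$, and cancel by the symmetry $p\leftrightarrow q$. Hence, up to logarithms in the remainder,
\begin{equation}\label{eq:smooth}
\Gamma(Q+k/2,Q-k/2)=\Gamma(Q,Q)+\text{a quadratic form in }k+O(|k|^d).
\end{equation}
The soft-gluon limit is therefore finite and independent of direction at every order, although the ghosts are massless.

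\section{The one-loop soft diagrams}\label{sec:one}

From now on we write $x=p^2$, $y=q^2$, $z=k^2$, $s=p\cdot q=(x+y-z)/2$ and $\int_\ell=\int d^d\ell/(2\pi)^d$. The basic integrals are
\begin{equation}\label{eq:bubble}
\int_\ell\frac{\{1,\ \ell_\mu,\ \ell_\mu\ell_\nu\}}{\ell^2(\ell+p)^2}=B(x)\left\{1,\ -\frac{p_\mu}{2},\ \frac{d\,p_\mu p_\nu-x\,\delta_{\mu\nu}}{4(d-1)}\right\},
\end{equation}
where $B(x)\propto x^{d/2-2}$. Near four dimensions $16\pi^2B=1/\epsilon-\ln x+{\rm const}$, while $B=1/(8|p|)$ in three. The relative one-loop corrections to the ghost and gluon lines of the action (\ref{eq:soft}) follow directly:
\begin{equation}\label{eq:self}
\delta F(x)=\frac ux\int_\ell\frac{p\PP(\ell)p}{(\ell+p)^2}=-\frac u4\,xB(x),\qquad
\delta D(z)=-\frac{u}{e\cdot e}\int_\ell\frac{(e\cdot\ell)^2}{\ell^2(\ell+k)^2}=\frac{u\,zB(z)}{4(d-1)}.
\end{equation}

The vertex has a single one-loop soft diagram. With $r=p+\ell$ and $r'=q+\ell$, let us define
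\begin{equation}\label{eq:I}
(e\cdot p)\,\II[X]=\frac12\int_\ell\frac{[p\PP(\ell)q]\;e\cdot r}{r^2r'^2}\,X,
\end{equation}
so that $C_{1,0}=u\,\II[1]$. We insert $2p\cdot\ell=r^2-\ell^2-x$ and $2q\cdot\ell=r'^2-\ell^2-y$. Dropping scaleless integrals and terms proportional to $e\cdot k$, we are left with
\begin{equation}
(e\cdot p)\,\II[1]=\frac18\int_\ell e\cdot r\left[\frac{x}{\ell^2r^2}+\frac{y}{\ell^2r'^2}-\frac{\ell^2}{r^2r'^2}-\frac{xy}{\ell^2r^2r'^2}\right].
\end{equation}
Writing $\int_\ell e\cdot r/(\ell^2r^2r'^2)=(e\cdot p)\,\Theta$ and using Eq.~(\ref{eq:bubble}), we find
\begin{equation}\label{eq:C10}
C_{1,0}=\frac u{16}\left[xB(x)+yB(y)-\frac{zB(z)}{d-1}-2xy\,\Theta\right].
\end{equation}

In four dimensions $\Theta=\theta/16\pi^2$ is finite, with
\begin{equation}\label{eq:theta}
\theta(x,y,z)=\int_0^1\frac{d\alpha_0\,d\alpha_1\,d\alpha_2\;\delta(1-\alpha_0-\alpha_1-\alpha_2)\;\alpha_0}{\alpha_0\alpha_1x+\alpha_0\alpha_2y+\alpha_1\alpha_2z}.
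\end{equation}
In any dimension, contracting the vector integral with $p$ and $q$ expresses $\Theta$ through the scalar triangle $\Theta_0=\int_\ell(\ell^2r^2r'^2)^{-1}$:
\begin{equation}
2(xy-s^2)\,\Theta=sz\,\Theta_0+(x-s)[B(x)-B(z)]+(y-s)[B(y)-B(z)].
\end{equation}
For $d=3$ one has $\Theta_0^{-1}=8|p||q||k|$. This gives $\Theta^{-1}=8|p||q|(|p|+|q|+|k|)$ and
\begin{equation}\label{eq:C103}
C_{1,0}=\frac u{64}\left[\frac{|p|+|q|}2-\frac{|k|}4-\frac{|p||q|}{|p|+|q|+|k|}\right].
\end{equation}
Note that the term linear in $|k|$ cancels as $k\to0$, as Eq.~(\ref{eq:smooth}) requires.

\section{The two-loop soft diagrams}\label{sec:two}

We set $u=1$ in this section. The action (\ref{eq:soft}) has the same diagrams as QED, and nine of them contribute to $C_{2,0}$. The crossed ladder vanishes by Eq.~(\ref{eq:color}). Six others are one-loop insertions in Eq.~(\ref{eq:I}), and add up to $\II[X]$ with
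\begin{equation}\label{eq:X}
X=\delta F(r^2)+\delta F(r'^2)+\delta D(\ell^2)+C_{1,0}(p,r)+C_{1,0}(r',q)+C_{1,0}(r,r').
\end{equation}
We call the last term the ladder and the two before it the corner diagrams.

In the remaining two diagrams, the external gluon enters a closed ghost triangle. The triangle is joined to the open ghost line by gluons of momenta $\ell_\pm=\ell\pm k/2$, and so is contracted with $v=\PP(\ell_+)p$ and $v'=\PP(\ell_-)q$. The two orientations are equal, and their sum is
\begin{equation}
(e\cdot p)\,C_\triangle=-\frac12\int_\ell\frac{v_\alpha v'_\beta}{(Q-\ell)^2}\int_{\ell'}\frac{\ell'_\alpha\ell'_\beta\;e\cdot(\ell'+\ell)}{\ell'^2(\ell'+\ell_+)^2(\ell'+\ell_-)^2}.
\end{equation}
To first order in $k$, the inner integral is $-\frac12e\cdot\partial_\ell$ acting on the tensor integral (\ref{eq:bubble}) at momentum $\ell$. Since $v\cdot\ell=-v\cdot k/2$ and $v'\cdot\ell=v'\cdot k/2$, this order contributes
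\begin{equation}\label{eq:tri}
-\frac{d-2}{16(d-1)}\int_\ell\frac{B(\ell^2)\,E}{(Q-\ell)^2},\qquad
E=(e\cdot\ell)(v\cdot v')+\frac{d}{2(d-2)}\big[(k\cdot v)(e\cdot v')-(e\cdot v)(k\cdot v')\big].
\end{equation}
First order is enough. In $d=4$ the pole of the inner integral is linear in the momenta, and in $d=3$ the omitted terms give a convergent integral over $\ell$.

Let us begin with $d=4$, where we need the double pole of $C_{2,0}$. We denote by $\Res$ the coefficient of $1/(16\pi^2\epsilon)$ in a one-loop integral. Replace a one-loop subdiagram by its residue, take the residue of the remaining integral, and let $R$ be the sum of the results over all subdiagrams of all diagrams.

Once subdivergences are subtracted, the poles of a diagram are polynomial in the momenta \cite{CK}. Apart from an integer power, the two-loop diagrams scale as $\exp(-2\epsilon t)$ and the subtraction terms as $\exp(-\epsilon t)$. The cancellation of $t/\epsilon$ then requires
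\begin{equation}\label{eq:half}
\lim_{\epsilon\to0}\,(16\pi^2\epsilon)^2\,C_{2,0}=R/2 .
\end{equation}
A subdiagram that omits a single line leaves a scaleless tadpole. The others fall into four classes, which we evaluate with Eq.~(\ref{eq:bubble}). That equation amounts to setting $\ell=-p/2+\eta$ in the numerator, with $\eta\cdot p=0$, $\vev{\eta_\mu\eta_\nu}=-(x\delta_{\mu\nu}-p_\mu p_\nu)/12$ and vanishing odd moments.

(a) {\it Self-energies and ghost-gluon vertices.} From Eqs.~(\ref{eq:self}) and (\ref{eq:C10}),
\begin{equation}
\Res\II[1]=\rho\equiv\frac1{16}\left(x+y-\frac z3\right),\qquad \Res X=\rho-\frac{r^2+r'^2}8+\frac{\ell^2}{24}.
\end{equation}
In $\II[r'^2]$ only the longitudinal part of the projector survives. There $p\cdot\ell\to-x/2$, and
\begin{equation}\label{eq:rl}
\vev{r_\mu\ell_\nu}=-(x\delta_{\mu\nu}+2p_\mu p_\nu)/12 .
\end{equation}
In $\II[\ell^2]$ we put $\ell=\eta-Q$, with $\eta$ now transverse to $k$. The part of $s\ell^2-(p\cdot\ell)(q\cdot\ell)$ that is odd in $\eta$ equals $z\,Q\cdot\eta/2$. Therefore
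\begin{equation}
\Res\II[r'^2]=-\frac{x(x+2s)}{48},\qquad \Res\II[r^2]=-\frac{y(y+2s)}{48},\qquad \Res\II[\ell^2]=-\frac{z^2}{48},
\end{equation}
and
\begin{equation}
R_a=\rho^2+\frac{x(x+2s)+y(y+2s)}{384}-\frac{z^2}{1152}.
\end{equation}

(b) {\it The ghost triangle.} By Eq.~(\ref{eq:tri}), $R_b=-W/24$, where $(e\cdot p)W=\Res\int_\ell E/(Q-\ell)^2$. Expanding the projectors and dropping a polynomial, whose integral is scaleless, we have
\begin{equation}
E\to-(e\cdot p)\left[\frac{(p\cdot\ell_+)(k\cdot\ell_+)}{\ell_+^2}-\frac{(q\cdot\ell_-)(k\cdot\ell_-)}{\ell_-^2}\right]+(e\cdot\ell)(p\cdot\ell_+)(q\cdot\ell_-)\,\frac{z-\ell_+^2-\ell_-^2}{2\ell_+^2\ell_-^2}.
\end{equation}
We use $2p\cdot\ell_+=x+\ell_+^2-(Q-\ell)^2$ and $2q\cdot\ell_-=y+\ell_-^2-(Q-\ell)^2$. The only triangle integral left is finite. The square bracket, the terms with $-\ell_\pm^2$ and the term with $z$ give, in this order,
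\begin{equation}
W=-\frac{x(x-s)+y(y-s)}4+\left[\frac{x(x+2s)+y(y+2s)}{48}-\frac{xy}4\right]+\frac z8\left[\frac{x+y}2+\frac z6\right].
\end{equation}

(c) {\it The box with two gluon and two ghost legs.} It occurs once in each corner diagram, whose color factor is $N^2/4$. The box diverges logarithmically. For ghost momenta $r,q$ and gluon polarizations $v,e$, its residue is an average over a unit vector $\hat n$,
\begin{equation}
\vev{[r\PP(\hat n)q]\,(v\cdot\hat n)(e\cdot\hat n)}=\frac{5(r\cdot q)(v\cdot e)-(r\cdot v)(q\cdot e)-(r\cdot e)(q\cdot v)}{24}.
\end{equation}
This is integrated against $1/r^2$, with $r=p+\ell$ and $v=\PP(\ell)p\to x\ell/(2\ell^2)$. Equation (\ref{eq:rl}) gives $\frac{x}{192}\left[\frac x2-\frac{x+2s}3\right]$, color factor included. Adding the mirror diagram,
\begin{equation}
R_c=\frac{x(x-4s)+y(y-4s)}{1152}.
\end{equation}

(d) {\it The box with four ghost legs.} It occurs in the ladder and in the triangle diagrams, and its residue is
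\begin{equation}
\vev{\PP_{\mu\alpha}(\hat n)\PP_{\nu\beta}(\hat n)}=(13\,\delta_{\mu\alpha}\delta_{\nu\beta}+\delta_{\mu\nu}\delta_{\alpha\beta}+\delta_{\mu\beta}\delta_{\nu\alpha})/24,
\end{equation}
contracted with the momenta of the legs. The two remaining lines carry $r=\eta+k/2$ and $r'=\eta-k/2$, and meet at the vertex $e\cdot\eta$. For the ladder, the contraction with $p_\mu q_\alpha r_\nu r'_\beta$ is even in $\eta$ and gives zero. For the triangle we contract with $p_\mu r_\alpha q_\nu r'_\beta$. The reverse orientation has $r\leftrightarrow r'$ and the opposite color factor. Including the sign of the loop,
\begin{equation}
(e\cdot p)R_d=-\frac18\vev{(e\cdot\eta)\big[(p\cdot r)(q\cdot r')-(p\cdot r')(q\cdot r)\big]}=-\frac z8\vev{(e\cdot\eta)(p\cdot\eta)}=(e\cdot p)\,\frac{z^2}{96}.
\end{equation}

The four contributions are collected in Table \ref{tab:R}. Their sum is
\begin{equation}\label{eq:R}
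\frac R2=\frac{9x^2+9y^2+6xy+7z^2}{1536}.
\end{equation}

\begin{table}[h]
\begin{tabular}{c|cccc}
 & $\ x^2+y^2\ $ & $\ xy\ $ & $\ z(x+y)\ $ & $\ z^2\ $\\ \hline\hline
$R_a$ & $21$ & $30$ & $-12$ & $-1$\\
$R_b$ & $8$ & $-4$ & $8$ & $-2$\\
$R_c$ & $-2$ & $-8$ & $4$ & $0$\\
$R_d$ & $0$ & $0$ & $0$ & $24$\\ \hline
$R$ & $27$ & $18$ & $0$ & $21$
\end{tabular}
\caption{Contributions to $R$, in units of $1/2304$, after eliminating $s$.}
\label{tab:R}
\end{table}

As a check, the double pole of the corner diagrams at $k=0$ can be found without Eq.~(\ref{eq:half}), by inserting Eq.~(\ref{eq:C10}) in $2\,\II[C_{1,0}(p,r)]$. At large $\ell$, the logarithmic part of $\theta(x,r^2,\ell^2)$ is $[1/(2\ell^2)-2p\cdot\ell/(3\ell^4)]\ln(\ell^2/x)$. The four terms then give $(\frac1{64}-\frac1{256}+0-\frac1{96})x^2=x^2/768$. The parts of $R_a$ and $R_c$ that belong to these diagrams give $\frac12(\frac1{128}-\frac1{192})x^2$, which is the same.

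We now turn to $d=3$. The one-loop subdiagrams have no poles, so the pole of $C_{2,0}$ comes from the term of order $|\ell|^{-3}$ in the integrand at large $\ell$. Let $\kappa$ be the angular average of its coefficient, and let $\hat n=\ell/|\ell|$.

We have $\delta F=-|r|/32$ and $\delta D=|\ell|/64$. Up to $O(1/|\ell|)$, Eq.~(\ref{eq:C103}) gives $C_{1,0}(p,r)=(|\ell|+2p\cdot\hat n)/256$ and $C_{1,0}(r,r')=(|r|+|r'|)/256$. Hence
\begin{equation}
256\,X=-8|\ell|-10\,Q\cdot\hat n+O(1/|\ell|).
\end{equation}
The averages we need are $\vev{p\PP q}=2s/3$ and $\vev{[p\PP q](e\cdot\hat n)(Q\cdot\hat n)}=(e\cdot p)Y$, where $\PP=\PP(\hat n)$ and $Y=(4s-2Q^2)/15$. Since $(r^2r'^2)^{-1}\simeq|\ell|^{-4}(1-4Q\cdot\hat n/|\ell|)$, the integral $\II[X]$ contributes
\begin{equation}
\kappa_X=\frac1{512}\left(-\frac{16s}3+22\,Y\right)=\frac{4s-22Q^2}{3840}.
\end{equation}
In Eq.~(\ref{eq:tri}) we expand $v\cdot v'\simeq p\PP q+[(p\cdot k)(q\cdot\hat n)-(p\cdot\hat n)(q\cdot k)]/(2|\ell|)$. The square bracket in $E$ averages to $(e\cdot p)z/3$. Thus
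\begin{equation}
\kappa_\triangle=-\frac1{256}\left(2Y+\frac z6+\frac z2\right),\qquad
\kappa=\kappa_X+\kappa_\triangle=-\frac{22(x+y)+7z}{7680}.
\end{equation}
The radial integral is $\int^\infty d|\ell|\,|\ell|^{-1-4\epsilon}/2\pi^2$, so the pole of $C_{2,0}$ is $\kappa/(8\pi^2\epsilon)$. In Eq.~(\ref{eq:expansion}) it produces the term $-\kappa\,\lambda^2\ln\lambda/2\pi^2$.

\section{Analytical results}\label{sec:results}

We can now assemble the expansion. Let the momenta go to zero at fixed ratios, let $\sigma=p^2+q^2$, and let $\mu$ be any fixed scale. In four dimensions, Eqs.~(\ref{eq:LL}), (\ref{eq:C10}) and (\ref{eq:R}) give, to all loop orders,
\begin{align}\label{eq:main4}
\Gamma(p,q)={}&1-\frac{\bar u}{16}\left[p^2\ln\frac{p^2}{\mu^2}+q^2\ln\frac{q^2}{\mu^2}-\frac{k^2}3\ln\frac{k^2}{\mu^2}+2p^2q^2\,\theta(p^2,q^2,k^2)\right]+c_1\sigma+c_2k^2\nonumber\\
&+\frac{\bar u^2}{1536}\left(9p^4+9q^4+6p^2q^2+7k^4\right)\ln^2\frac{\sigma}{\mu^2}+O(\sigma^2\ln\sigma).
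\end{align}
The constants $c_1$ and $c_2$ contain the polynomial $C_{0,1}$ and are not fixed by $u$. In three dimensions,
\begin{equation}\label{eq:main3}
\Gamma(p,q)=1+\frac u{64}\left[\frac{|p|+|q|}2-\frac{|k|}4-\frac{|p||q|}{|p|+|q|+|k|}\right]+\frac{u^2\,(22\sigma+7k^2)}{30720\,\pi^2}\,\ln\frac\sigma{\mu^2}+O(\sigma).
\end{equation}
The derivation applies equally at $k=0$, where
\begin{align}
d=4:\quad\Gamma(p,p)&=1-\frac{\bar u}8\,p^2\ln\frac{p^2}{\mu^2}+\left(2c_1-\frac{\bar u}8\right)p^2+\frac{\bar u^2}{64}\,p^4\ln^2\frac{p^2}{\mu^2}+O(p^4\ln p^2),\label{eq:sg4}\\
d=3:\quad\Gamma(p,p)&=1+\frac{u|p|}{128}+\frac{11\,u^2p^2}{7680\,\pi^2}\ln\frac{p^2}{\mu^2}+O(p^2).\label{eq:sg3}
\end{align}

For $u>0$, the vertex approaches unity from above in every configuration. In $d=4$ this follows from $k^2\leq2\sigma$. In $d=3$ the bracket in Eq.~(\ref{eq:main3}) is concave in $|k|$ on $[0,|p|+|q|]$, so it is at least its smaller endpoint value, $(|p|+|q|)/8$. The initial rise found in Ref.~\cite{Survey} is therefore not an artifact of the one-loop approximation.

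In the CF model, the nonrenormalization of the mass gives $D(0)F(0)=1/m^2$ in the infrared-safe scheme, so $u=g^2NF(0)/m^2$. The single logarithm in Eq.~(\ref{eq:main4}) is then the one-loop logarithm times $F(0)$, in agreement with Ref.~\cite{BPR}. Our one-loop residues for the two propagators and the ghost triangle also match the logarithms given there. The identity behind this simplification fails in the RGZ theory \cite{IRS}, and we have not used it.

Finally, we connect Eq.~(\ref{eq:sg4}) with finite momenta. At one loop we need the three-gluon vertex with one leg at zero momentum. Placed at either end of the trace in Eq.~(\ref{eq:H}), that leg gives zero by transversality. Placed inside ${\cal M}$, it gives the color factor $\tr(T^bT^aT^c)=\frac N2(T^a)_{bc}$ and adds $-gT^a(e\cdot\ell)\Lambda^4/[2(\ell^2+M^2)^2]$ to the Yang-Mills vertex $2gT^a\,e\cdot\ell$. The one-loop correction is thus
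\begin{equation}\label{eq:oneloop}
(e\cdot p)\,\Gamma^{(1)}=\frac{g^2N}2\int_\ell[p\PP(\ell)p]\left[D_0\,\frac{e\cdot(p+\ell)}{(p+\ell)^4}+2hD_0^2\,\frac{e\cdot\ell}{(p-\ell)^2}\right],\qquad h(\ell^2)=1-\frac{\Lambda^4}{4(\ell^2+M^2)^2}.
\end{equation}
This is the result of Ref.~\cite{Survey}, except that for the prefactor of its term in $(g\gamma^2)^2$ we find $-N$ instead of $N/2$. Our value agrees with the unintegrated diagrams in Eq.~(29) of Ref.~\cite{General}.

The angular integrals follow from the expansion of $1/(p-\ell)^2$ in Chebyshev polynomials, with $\sin^2\vartheta=\frac34U_0-\frac14U_2$ and $\sin^2\vartheta\cos\vartheta=\frac14U_1-\frac18U_3$. They show that $\Gamma^{(1)}$ is the $O(g^2)$ term of
\begin{equation}
J(p)=\frac{g^2N}{16\pi^2}\int_0^\infty d\tau\,F(\tau)^2D(\tau)\left[K_1(\tau/p^2)+\tau D_0(\tau)h(\tau)\,K_2(\tau/p^2)\right],
\end{equation}
where, for $\zeta\leq1$,
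\begin{equation}
K_1(\zeta)=\frac{3\zeta}8-\frac{\zeta^2}4,\qquad K_1(1/\zeta)=\frac\zeta8,\qquad K_2(\zeta)=K_2(1/\zeta)=\frac\zeta4-\frac{\zeta^2}8 .
\end{equation}
Here we have dressed the integrand with full propagators, in the spirit of the Schwinger-Dyson treatment of Ref.~\cite{AIP}.

The argument of Section \ref{sec:all}, applied to the propagators, gives $g^2NF^2D=u+O(\tau\ln\tau)$. It follows that $J=-\frac{\bar u}8p^2\ln p^2+{\rm const}\times p^2+O(p^4\ln p^2)$, so $1+J$ misses the double logarithm. In Eq.~(\ref{eq:sg4}), however, the double logarithm is the square of the single one. The expression
\begin{equation}\label{eq:interp}
\Gamma_{\rm int}(p)=\frac1{1-J(p)}
\end{equation}
therefore contains the complete one-loop vertex at every momentum, as well as both infrared logarithms to all orders. It involves no new parameter. Beyond these properties it is an interpolation, and we do not claim that the higher logarithms form a geometric series.

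\section{Summary and final remarks}\label{sec:remarks}

We have derived the infrared expansion of the RGZ ghost-gluon vertex to all loop orders. Its leading logarithms depend on the Gribov parameter and the condensates only through the quantity $u$ of Eq.~(\ref{eq:u}). Equations (\ref{eq:main4}) and (\ref{eq:main3}) give the first two orders explicitly for general kinematics, and Eq.~(\ref{eq:smooth}) shows that the soft-gluon limit is regular at any ghost momentum.

These results are asymptotic and hold order by order in the loop expansion. We have not calculated the full two-loop vertex near its maximum, the constants $c_1$ and $c_2$ at higher orders, or the coefficients with $n\geq3$ in Eq.~(\ref{eq:LL}). In four dimensions, the terms with fewer logarithms may well be important at the momenta reached in simulations.

Two comparisons would be useful. The two-loop CF vertex of Ref.~\cite{CF2} should contain the $O(g^4)$ part of the double logarithm in Eq.~(\ref{eq:sg4}), which we have not checked against it. Also, $u$ can be measured from the propagators, so our results can be tested with lattice vertices such as those of Refs.~\cite{CMM,BOS}. The cleanest test is in three dimensions, where the slope $u/128$ at the origin involves no unknown constant.

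\end{document}
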